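\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}

\begin{document}

\title{Loops, retracts and countable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct, in ZFC, a countable regular Mal'tsev space which is not a retract of any topological group. The space can be taken to be a topological loop in any given non-associative variety of commutative diassociative loops.
\end{abstract}

\section{Introduction}

A retract of a topological group need not be a group, but it keeps a trace of the group law. If $\rho:G\to X$ is a retraction then $M(x,y,z)=\rho(xy^{-1}z)$ is a continuous operation on $X$ satisfying
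\begin{equation}\label{eq:malcev}
M(x,y,y)=x=M(y,y,x).
\end{equation}
These are the identities of Mal'tsev \cite{Malcev}. A space admitting such an operation is called a \emph{Mal'tsev space}, and a retract of a topological group is called \emph{retral}; see \cite{Uspenskij} and \cite{GRS}. One would like to know when the group can be recovered, that is, which Mal'tsev spaces are retral.

Compactness is enough, by a theorem of Sipacheva \cite{Sipacheva}, although Cauty \cite{Cauty} showed that the group cannot always be chosen compact. Pseudocompact Mal'tsev spaces are also retral \cite{RU}, and so are Mal'tsev $k_\omega$-spaces; see \cite{SS} for an account. Gartside, Reznichenko and Sipacheva \cite{GRS} gave further sufficient conditions and found the first Mal'tsev space which is not retral. Their example is uncountable. To our knowledge it has remained open whether every \emph{countable} regular Mal'tsev space is retral. Since all countable regular spaces are Mal'tsev spaces, this asks whether every countable regular space is a retract of a topological group.

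We show that the answer is no, even for spaces which are very nearly groups. A topological loop is a Mal'tsev space, and is rectifiable in the sense of \cite{Gulko} and \cite{BR}. The familiar loop which is not homeomorphic to a group is the $7$-sphere, but that is compact and hence retral. A countable first countable loop is discrete or homeomorphic to $\mathbb{Q}$, so it is homeomorphic to a group. Our examples are countable loops in which no non-empty open set is retral. They can be chosen to be commutative Moufang loops of exponent $3$, or Steiner loops. Indeed we prove that a variety of commutative diassociative loops contains such an example if and only if it does not consist of groups.

In Section~2 we isolate a uniformity property of the operation $\rho(xy^{-1}z)$. It concerns two situations: $y$ close to $z$, and $x$ close to $y$. In a loop, the word $x(y^{-1}z)$ behaves well in the first situation and $(xy^{-1})z$ behaves well in the second. In Section~3 we build a countable metrizable loop $Z$ in which no word behaves well in both.

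On a countable loop, every operation is given by words, but the word may change from one triple of points to the next. In Section~4 we find enough coordinates to deal with all such operations at once. The indexing is by locally constant functions, as in the usual proof of the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Engelking}. In Section~5 we obtain the required loop as a countable dense subloop of a power of $Z$.

The fact that countable regular spaces are Mal'tsev spaces is not used in the construction. It comes from \cite{GRS}, and we recall the short proof in an Appendix.

\section{Recollections on retracts and loops}

All spaces are Hausdorff, and $\N=\{1,2,\dots\}$. The following property of retral spaces is all that we shall use. The point is the order of the quantifiers: $U$ does not depend on $q$.

\begin{proposition}\label{prop:uniform}
If $X$ is retral then there is a function $M:X^3\to X$ with the following property. For each $p\in X$ and each neighbourhood $O$ of $p$, there is a neighbourhood $U$ of $p$ such that every $q\in X$ has a neighbourhood $V$ with
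\begin{equation}\label{eq:uniform}
M(U\times V\times V)\subseteq O\qquad\text{and}\qquad M(V\times V\times U)\subseteq O .
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho:G\to X$ be a retraction of a topological group $G\supseteq X$, and put $M(u,v,w)=\rho(uv^{-1}w)$. The set $\rho^{-1}(O)$ is a neighbourhood of $p$ in $G$. So there are neighbourhoods $U_0$ of $p$ and $N$ of the identity in $G$ with $U_0N\cup NU_0\subseteq\rho^{-1}(O)$. Each $q$ has a neighbourhood $V_0$ in $G$ with $V_0^{-1}V_0\cup V_0V_0^{-1}\subseteq N$. Take $U=U_0\cap X$ and $V=V_0\cap X$.
\end{proof}

A \emph{loop} is a set with a multiplication, having a unit $e$, for which all left and right translations are bijective. It is \emph{diassociative} when the subloop generated by any two elements is a group. In that case the two divisions are $u^{-1}v$ and $vu^{-1}$. So we may take multiplication and inversion as the basic operations, and a \emph{word} will mean an expression built from letters by these operations. A diassociative loop with a topology is a \emph{topological loop} when both operations are continuous. Then $u(v^{-1}w)$ is a continuous operation satisfying \eqref{eq:malcev}.

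A \emph{variety} of loops is a class closed under subloops, products and homomorphic images. We write $\langle\,\cdots\rangle$ for the subloop generated by the elements listed.

\begin{example}\label{ex:moufang}
Moufang loops are diassociative \cite{Bruck}. The commutative Moufang loops of exponent $3$ form a variety. It contains the non-associative loop $\mathbb{F}_3^4$ with multiplication
\[
uv=u+v+\bigl(0,\,0,\,0,\,(u_1-v_1)(u_2v_3-u_3v_2)\bigr).
\]
\end{example}

\begin{example}\label{ex:steiner}
A \emph{Steiner loop} is a commutative loop satisfying $u(uv)=v$. Any two elements generate an elementary abelian group of order at most $4$. The affine plane over $\mathbb{F}_3$ gives a non-associative Steiner loop of order $10$: adjoin a unit, and let the product of two distinct points be the third point on their line.
\end{example}

\section{A metrizable loop}

In this section and the next, $\V$ is a variety of commutative diassociative loops, not all of which are groups.

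Let $F$ be the free loop in $\V$ on $x,y,z$; it is countable. Put $d=y^{-1}z$ and
\[
C=\langle y\rangle,\qquad D=\langle d\rangle,\qquad H=\langle x,d\rangle .
\]
The subloops $H$ and $\langle y,z\rangle$ are abelian groups. The first contains $D$, and the second contains both $C$ and $D$. Let $\theta$ be the automorphism of $F$ which interchanges $x$ and $z$ and fixes $y$.

The cyclic group $C$ is isomorphic to $R=\mathbb{Z}/r\mathbb{Z}$ for some $r\geq 0$. Then $R$ belongs to $\V$, and $u^r=e$ holds throughout $\V$. By freeness there is a homomorphism
\[
\deg=(\deg_x,\deg_y,\deg_z):F\longrightarrow R^3
\]
taking $x,y,z$ to the three standard generators.

\begin{proposition}\label{prop:word}
There is no $t\in F$ such that $t\in H$, $\theta(t)\in H$ and $\deg_z t=1$.
\end{proposition}

\begin{proof}
Suppose $t=x^id^j$ and $\theta(t)=x^{i'}d^{j'}$, where we read the exponents in $R$. We have $\deg t=(i,-j,j)$, and hence
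\[
(j,-j,i)=\deg\theta(t)=(i',-j',j').
\]
Since $j=\deg_z t=1$, all four exponents are $1$. Thus $t=xd$ and $\theta(t)=t$; that is,
\[
z(y^{-1}x)=x(y^{-1}z).
\]
This is then an identity of $\V$. Replacing $y$ by $y^{-1}$ and using commutativity gives $(xy)z=x(yz)$, contrary to the assumption on $\V$.
\end{proof}

We regard a function $v:\N\times\N\to F$ as an infinite matrix with rows $v(k,-)$.

\begin{definition}
Let $Z_0$ be the set of matrices $v$ such that all but finitely many rows are constantly $e$, and each row is eventually constant with value in $C$.

An integer $j\geq 0$ \emph{bounds} $v$ when $v(k,n)=e$ for $k>j$ and $v(k,n)\in C$ for $n>j$. For such $j$, let $B_j(v)$ consist of those $w\in Z_0$ with
\begin{equation}\label{eq:nbhd}
\begin{aligned}
w(k,n)&=v(k,n) &&\text{for } k\leq j \text{ and } n\leq j,\\
w(k,n)&\in v(k,n)D &&\text{for } k\leq j<n,\\
w(k,n)&\in H &&\text{for } k>j.
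\end{aligned}
\end{equation}
\end{definition}

Under entrywise operations $Z_0$ is a countable subloop of a power of $F$, so it belongs to $\V$. Each element of $Z_0$ is bounded by all sufficiently large $j$.

\begin{proposition}\label{prop:topology}
The sets $B_j(v)$ form a base of clopen neighbourhoods of $v$ for a Hausdorff topology making $Z_0$ a topological loop.
\end{proposition}

\begin{proof}
Clearly $v\in B_j(v)$. Suppose $w\in B_j(v)$ and that $j'\geq j$ bounds $w$. We claim that
\begin{equation}\label{eq:nested}
B_{j'}(w)\subseteq B_j(v).
\end{equation}
Let $w'\in B_{j'}(w)$. The first line of \eqref{eq:nbhd} for $w'$ is immediate. For $k\leq j'$ we have $w'(k,n)\in w(k,n)D$. If $k\leq j<n$, this coset equals $v(k,n)D$, since everything lies in the abelian group $\langle y,z\rangle$. If $j<k\leq j'$, the coset is contained in $H$, since $w(k,n)\in H$ and $D\subseteq H$. For $k>j'$ we have $w'(k,n)\in H$ by definition. This proves \eqref{eq:nested}. So we have a topology in which the $B_j(v)$ are open and form a decreasing base at $v$.

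Each entry $v\mapsto v(k,n)$ is a locally constant function. Therefore the topology is Hausdorff. Each $B_j(v)$ is closed, being defined by conditions on single entries.

If $j$ bounds $v$ and $v'$ then it bounds $vv'$ and $v^{-1}$, and
\[
B_j(v)B_j(v')\subseteq B_j(vv'),\qquad B_j(v)^{-1}\subseteq B_j(v^{-1}).
\]
For the second line of \eqref{eq:nbhd} we calculate in $\langle y,z\rangle$, and for the third we use that $H$ is a subloop. So the operations are continuous.
\end{proof}

Put $Z=Z_0\times R$, with $R$ discrete. This is a countable, first countable, zero-dimensional topological loop in $\V$; in particular it is metrizable. We single out the open sets
\begin{equation}\label{eq:targets}
O_0=B_0(e)\times\{0\}\qquad\text{and}\qquad O_1=B_0(e)\times\{1\}.
\end{equation}
They are neighbourhoods of $(e,0)$ and $(e,1)$ respectively. Here $B_0(e)$ is the set of matrices in $Z_0$ with all their entries in $H$.

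We need the following elements of $Z_0$, for $k,n\in\N$:
\begin{itemize}
\item $a_k$ has $y$ throughout row $k$, and $e$ elsewhere;
\item $a_{k,n}$ has $z$ at $(k,n)$, and otherwise agrees with $a_k$;
\item $b_{k,n}$ has $x$ at $(k,n)$, and $e$ elsewhere.
\end{itemize}
Since $x\in H$ and $z=yd$, we have
\begin{equation}\label{eq:small}
b_{k,n}\in B_j(e)\ \text{ for } k>j,\qquad\qquad a_{k,n}\in B_m(a_k)\ \text{ for } k\leq m<n .
\end{equation}

\begin{definition}
The \emph{left triple} and the \emph{right triple} of type $(k,n)$ are the elements
\[
\bigl((b_{k,n},0),\,(a_k,0),\,(a_{k,n},0)\bigr)
\qquad\text{and}\qquad
\bigl((a_{k,n},0),\,(a_k,0),\,(b_{k,n},1)\bigr)
\]
of $Z^3$.
\end{definition}

\begin{proposition}\label{prop:choice}
Let $\omega$ be a word, and let $\lambda_1,\lambda_2,\lambda_3$ be three distinct letters. Fix $k\in\N$, and fix values in $Z$ for the other letters occurring in $\omega$. Then, for all sufficiently large $n$, at least one of the following holds:
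\begin{itemize}
\item[(i)] substituting the left triple of type $(k,n)$ for $(\lambda_1,\lambda_2,\lambda_3)$ gives $\omega$ a value outside $O_0$;
\item[(ii)] substituting the right triple of type $(k,n)$ gives $\omega$ a value outside $O_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $n$ so large that the $(k,n)$ entry of each of the finitely many fixed values lies in $C$. Let $(v,s)$ and $(v',s')$ be the values of $\omega$ under the left and the right substitution, and put $t=v(k,n)$.

At the entry $(k,n)$, the left triple reads $(x,y,z)$ and the right triple reads $(z,y,x)$. Since $\theta$ fixes $C$ pointwise, we get $v'(k,n)=\theta(t)$.

Let $\epsilon\in R$ be the exponent sum of $\lambda_3$ in $\omega$. In the coordinate $R$ the two substitutions differ only at $\lambda_3$, so $s'-s=\epsilon$. Also $\deg_z$ vanishes on $x$ and on $C$, so $\deg_z t=\epsilon$.

If both (i) and (ii) failed, we would have $t\in H$, $\theta(t)\in H$ and $\deg_z t=s'-s=1$. This contradicts Proposition~\ref{prop:word}.
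\end{proof}

\section{Rules and coordinates}

Let $K$ be the ring of $2$-adic integers, which as a space is the Cantor set. Let $\Gamma$ be the set of locally constant functions from $K$ to the disjoint union
\[
Z\sqcup(\N\times\N).
\]
The set $\Gamma$ is countable, since $K$ is compact and has countably many clopen subsets. Every function from a finite subset of $K$ to $Z\sqcup(\N\times\N)$ extends to a member of $\Gamma$.

\begin{definition}
A \emph{block} is a pair $\beta=(g,j)\in\Gamma\times\N$. To each block we attach three letters $\beta_1,\beta_2,\beta_3$, and we write $Y$ for the countable set of all these letters. A \emph{rule} is a function $T$ assigning to each block $\beta$ a word $T(\beta)$ in the letters of $Y$.
\end{definition}

The word $T(\beta)$ may involve letters from any blocks. There are continuum many rules.

Let $P$ be the set of all functions $\varphi:Y\to Z$. We give $P$ the product topology coming from the \emph{discrete} topology on $Z$, so that $P$ is a Polish space. For $(\alpha,\varphi)\in K\times P$, define $\varphi^\alpha:Y\to Z$ on the letters of $\beta=(g,j)$ by
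\begin{equation}\label{eq:override}
\varphi^\alpha(\beta_i)=
\begin{cases}
g(\alpha)&\text{if } g(\alpha)\in Z,\\
\varphi(\beta_i)&\text{if } g(\alpha)\in\N\times\N .
\end{cases}
\end{equation}
We extend $\varphi^\alpha$ to words by evaluating them in $Z$.

\begin{definition}\label{def:defeat}
The pair $(\alpha,\varphi)$ \emph{defeats} the rule $T$ when the following holds. For every $g\in\Gamma$ with $g(\alpha)=(k,m)\in\N\times\N$, there are a block $\beta=(g,j)$ and an integer $n>m$ such that either
\begin{itemize}
\item[(L)] $\bigl(\varphi(\beta_1),\varphi(\beta_2),\varphi(\beta_3)\bigr)$ is the left triple of type $(k,n)$ and $\varphi^\alpha(T(\beta))\notin O_0$; or
\item[(R)] $\bigl(\varphi(\beta_1),\varphi(\beta_2),\varphi(\beta_3)\bigr)$ is the right triple of type $(k,n)$ and $\varphi^\alpha(T(\beta))\notin O_1$.
\end{itemize}
We write $\Delta_T\subseteq K\times P$ for the set of pairs which defeat $T$.
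\end{definition}

\begin{proposition}\label{prop:baire}
The set $\Delta_T$ is a dense $G_\delta$ in $K\times P$, and it meets $\{\alpha\}\times P$ for every $\alpha\in K$.
\end{proposition}

\begin{proof}
For $g\in\Gamma$, let $\Delta_{T,g}$ consist of the pairs $(\alpha,\varphi)$ for which either $g(\alpha)\in Z$, or the requirement of Definition~\ref{def:defeat} is met for this $g$. Then $\Delta_T$ is the intersection of the countably many sets $\Delta_{T,g}$.

Each $\Delta_{T,g}$ is open. For, membership is witnessed by the values of $\varphi$ at finitely many letters together with the values at $\alpha$ of finitely many locally constant functions.

We claim that $\Delta_{T,g}$ meets $\{\alpha\}\times P$ in a dense subset. This is clear if $g(\alpha)\in Z$, so suppose $g(\alpha)=(k,m)$, and suppose $\varphi$ has been prescribed on a finite set of letters. Choose $j$ so that no letter of $\beta=(g,j)$ belongs to that set. Extend $\varphi$ arbitrarily to those letters of $T(\beta)$ which are not among $\beta_1,\beta_2,\beta_3$. By \eqref{eq:override}, this fixes $\varphi^\alpha$ on those letters, while $\varphi^\alpha$ and $\varphi$ agree on the letters of $\beta$. Now Proposition~\ref{prop:choice} provides $n>m$ and a choice of $\varphi(\beta_1),\varphi(\beta_2),\varphi(\beta_3)$ for which (L) or (R) holds. This proves the claim.

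The Baire category theorem, applied in each $\{\alpha\}\times P$, finishes the proof.
\end{proof}

As usual, $\nonM$ denotes the least cardinality of a non-meagre set of reals. It is also the least cardinality of a non-meagre subset of any non-empty Polish space without isolated points, and $\aleph_1\leq\nonM\leq 2^{\aleph_0}$; see \cite{BJ}.

\begin{proposition}\label{prop:coordinates}
There are a set $S\subseteq K$ of cardinality at most $\nonM$ and a family $(\varphi_\alpha)_{\alpha\in S}$ in $P$ such that each rule is defeated by $(\alpha,\varphi_\alpha)$ for infinitely many $\alpha\in S$.
\end{proposition}

\begin{proof}
Suppose first that $\nonM=2^{\aleph_0}$. Take $S=K$, and list the rules as $(T_\alpha)_{\alpha\in K}$ so that each occurs infinitely often. By Proposition~\ref{prop:baire} we can choose $\varphi_\alpha$ with $(\alpha,\varphi_\alpha)\in\Delta_{T_\alpha}$.

Now suppose $\nonM<2^{\aleph_0}$. Take a non-meagre set $A\subseteq K\times P$ of cardinality $\nonM$, and a continuous injection $\iota:P\to K$. For each $\tau\in K$, the map
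\[
h_\tau(\alpha,\varphi)=(\alpha+\tau\,\iota(\varphi),\,\varphi)
\]
is a homeomorphism of $K\times P$. Since $K$ is an integral domain, two distinct points of $A$ have images with the same first coordinate for at most one $\tau$. There are fewer than $2^{\aleph_0}$ pairs of points in $A$. So, for some $\tau$, the set $h_\tau(A)$ is the graph of a function $\alpha\mapsto\varphi_\alpha$ on a subset $S$ of $K$. This graph is non-meagre. Its intersection with each comeagre set $\Delta_T$ is therefore non-meagre, and so is infinite.
\end{proof}

\section{Countable loops which are not retracts}

\begin{theorem}\label{thm:main}
For a variety $\V$ of commutative diassociative loops, the following are equivalent:
\begin{itemize}
\item[(a)] some loop in $\V$ is not associative;
\item[(b)] some topological loop in $\V$ is not a retract of a topological group;
\item[(c)] there is a countable zero-dimensional topological loop $X$ in $\V$, of weight at most $\nonM$, in which no non-empty open subspace is a retract of a topological group.
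\end{itemize}
\end{theorem}

\begin{proof}
Certainly (c) implies (b). An associative topological loop is a topological group, so (b) implies (a). Assume (a), so that Sections~3 and~4 apply.

Take $S$ and $(\varphi_\alpha)_{\alpha\in S}$ as in Proposition~\ref{prop:coordinates}. We give $Z$ the topology of Section~3 and $Z^S$ the product topology. Each word $\omega$ in the letters of $Y$ determines a point $\widehat{\omega}\in Z^S$ by
\[
\widehat{\omega}(\alpha)=(\varphi_\alpha)^\alpha(\omega).
\]
Let $X$ be the set of all these points; it is the subloop generated by the points $\widehat{\lambda}$ for $\lambda\in Y$. So $X$ is a countable zero-dimensional topological loop in $\V$, of weight at most $\nonM$. By \eqref{eq:override} and the extension property of $\Gamma$,
\begin{equation}\label{eq:dense}
\text{every function from a finite subset of $S$ to $Z$ extends to a point of $X$.}
\end{equation}

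Suppose, for a contradiction, that a non-empty open subspace $W$ of $X$ is retral. Let $M:W^3\to W$ be as in Proposition~\ref{prop:uniform}. Choose a point $o\in W$ and a finite set $E_0\subseteq S$ such that every point of $X$ agreeing with $o$ on $E_0$ lies in $W$.

Every point of $X$ is the value of a word. So there is a rule $T$ such that
\begin{equation}\label{eq:rule}
\widehat{T(\beta)}=M(\widehat{\beta}_1,\widehat{\beta}_2,\widehat{\beta}_3)
\end{equation}
for every block $\beta$ whose three points lie in $W$. Fix $\alpha\in S\setminus E_0$ such that $(\alpha,\varphi_\alpha)$ defeats $T$. We shall choose three points $p,p',q$ in turn, using \eqref{eq:dense} each time, along with finite sets
\[
E_0\subseteq E_1\subseteq E_2\subseteq E_3\subseteq S\setminus\{\alpha\}.
\]
All three points will agree with $o$ on $E_0$, and so will lie in $W$.

Choose $p\in X$ agreeing with $o$ on $E_0$ and having $p(\alpha)=(e,0)$. The set
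\[
O=\{w\in W: w(\alpha)\in O_0\}
\]
is a neighbourhood of $p$. Let $U$ be the neighbourhood of $p$ provided for it by Proposition~\ref{prop:uniform}. There are $E_1$ and $j_1$ such that, for $w\in X$,
\begin{equation}\label{eq:U}
w=p \text{ on } E_1\ \text{ and }\ w(\alpha)\in B_{j_1}(e)\times\{0\}\quad\Longrightarrow\quad w\in U .
\end{equation}

Next choose $p'\in X$ agreeing with $p$ on $E_1$ and having $p'(\alpha)=(e,1)$. The set
\[
O'=\{w\in W: w(\alpha)\in O_1\}
\]
is a neighbourhood of $p'$. Let $U'$ be the neighbourhood of $p'$ provided for it by Proposition~\ref{prop:uniform}. There are $E_2$ and $j_2$ such that, for $w\in X$,
\begin{equation}\label{eq:Uprime}
w=p' \text{ on } E_2\ \text{ and }\ w(\alpha)\in B_{j_2}(e)\times\{1\}\quad\Longrightarrow\quad w\in U' .
\end{equation}

Take $k>\max(j_1,j_2)$. Choose $q\in X$ agreeing with $p'$ on $E_2$ and having $q(\alpha)=(a_k,0)$. Applying \eqref{eq:uniform} to both $U$ and $U'$, we find a neighbourhood $V$ of $q$ in $W$ with
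\begin{equation}\label{eq:both}
M(U\times V\times V)\subseteq O\qquad\text{and}\qquad M(V\times V\times U')\subseteq O' .
\end{equation}
There are $E_3$ and $m\geq k$ such that, for $w\in X$,
\begin{equation}\label{eq:V}
w=q \text{ on } E_3\ \text{ and }\ w(\alpha)\in B_m(a_k)\times\{0\}\quad\Longrightarrow\quad w\in V .
\end{equation}

Finally, choose $g\in\Gamma$ with $g(\alpha)=(k,m)$ and $g(\gamma)=q(\gamma)$ for all $\gamma\in E_3$. Since $(\alpha,\varphi_\alpha)$ defeats $T$, there are a block $\beta=(g,j)$ and $n>m$ satisfying (L) or (R). Put $w_i=\widehat{\beta}_i$ for $i=1,2,3$. By \eqref{eq:override}, each $w_i$ agrees with $q$ on $E_3$. Hence it agrees with $p'$ on $E_2$, with $p$ on $E_1$, and with $o$ on $E_0$. In particular $w_i\in W$, and \eqref{eq:rule} gives
\begin{equation}\label{eq:value}
M(w_1,w_2,w_3)(\alpha)=(\varphi_\alpha)^\alpha(T(\beta)).
\end{equation}
Moreover $w_i(\alpha)=\varphi_\alpha(\beta_i)$.

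In case (L), the values $w_i(\alpha)$ form the left triple of type $(k,n)$. By \eqref{eq:small}, \eqref{eq:U} and \eqref{eq:V}, we have $w_1\in U$ and $w_2,w_3\in V$. Then \eqref{eq:both} puts the left side of \eqref{eq:value} in $O_0$, whereas (L) says that the right side is not in $O_0$.

In case (R), they form the right triple. By \eqref{eq:small}, \eqref{eq:Uprime} and \eqref{eq:V}, we have $w_1,w_2\in V$ and $w_3\in U'$. Then \eqref{eq:both} puts the left side of \eqref{eq:value} in $O_1$, whereas (R) says that the right side is not in $O_1$.

Both cases are impossible, so (c) holds.
\end{proof}

Applying the theorem to Example~\ref{ex:moufang} or Example~\ref{ex:steiner}, we obtain the answer to the question of the Introduction.

\begin{corollary}
There is a countable regular Mal'tsev space which is not a retract of any topological group. It can be chosen to be a topological commutative Moufang loop of exponent $3$, or a topological Steiner loop. In particular, a countable rectifiable space need not be homeomorphic, even locally, to a topological group.
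\end{corollary}

\begin{proof}
Only the last assertion needs comment. Suppose a non-empty open subset of $X$ were homeomorphic to an open subset of a topological group $G$. A countable regular space is zero-dimensional. The open subgroup of $G$ generated by a countable open set is countable. So, after shrinking, the open subset would be homeomorphic to a non-empty clopen subset of a topological group. Such a subset is a retract of the group, contrary to (c).
\end{proof}

Algebraically, every loop is a retract of the group generated by its translations: include $u$ as the left translation $L_u$, and retract by evaluating at the unit. This need not survive topologically, even for Moufang loops.

\begin{corollary}
There is a countable topological commutative Moufang loop $X$ whose multiplication group has no group topology making both $u\mapsto L_u$ and $f\mapsto f(e)$ continuous.
\end{corollary}

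\begin{proof}
The second map is a left inverse of the first. The proof of Proposition~\ref{prop:uniform} applies to $M(u,v,w)=(L_uL_v^{-1}L_w)(e)$ and uses no separation axiom for the group. The proof of Theorem~\ref{thm:main} shows that no such $M$ exists.
\end{proof}

\begin{remark}
The loop $X$ cannot have countable weight, since it would then be discrete or homeomorphic to $\mathbb{Q}$. So its weight is the least possible whenever $\nonM=\aleph_1$, which is consistent with the continuum being large \cite{BJ}. We have not determined the least possible weight in general. By \eqref{eq:dense}, $X$ is dense in $Z^S$. The space $Z$ has no isolated points, so $Z^S$ is itself homeomorphic to the group $\mathbb{Q}^S$.
\end{remark}

\begin{remark}
Commutativity cannot be dropped from Theorem~\ref{thm:main}. For an odd prime $\ell$, consider the $7$-dimensional anticommutative $\mathbb{F}_\ell$-algebra on three generators in which $(uv)w$ is a non-zero alternating function of $u,v,w$ and all products of four elements vanish. Put $u\circ v=u+v+uv$. This makes the algebra a loop with
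\[
(u\circ v)\circ w-u\circ(v\circ w)=2(uv)w ,
\]
so the loop is diassociative but not associative. The inverse of $u$ is $-u$, and the commutator $[u,v]$ is $2uv$. Hence
\[
u+v=(u\circ v)\circ[u,v]^{(\ell-1)/2}.
\]
The word on the right therefore satisfies the abelian group laws throughout the variety generated by this loop. Every topological loop in that variety is a topological group under it.
\end{remark}

\section{Appendix: Countable regular spaces are Mal'tsev spaces}

The construction below, which selects one of the two outer arguments by means of a coarser non-archimedean topology, is that of \cite{GRS}.

\begin{proposition}
Every countable regular space $X$ admits a continuous operation satisfying \eqref{eq:malcev}.
\end{proposition}

\begin{proof}
The space is zero-dimensional, so there are clopen sets $C_1,C_2,\dots$ which separate its points. Let $\delta(u,v)$ be the least $i$ such that $C_i$ contains exactly one of $u$ and $v$, with $\delta(u,u)=\infty$. Then $\delta:X^2\to\N\cup\{\infty\}$ is continuous. Define
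\[
M(u,v,w)=
\begin{cases}
u&\text{if }\delta(v,w)\geq\delta(u,v),\\
w&\text{otherwise.}
\end{cases}
\]
The identities \eqref{eq:malcev} are immediate. At a triple whose entries are not all equal, at most one of $\delta(u,v)$ and $\delta(v,w)$ is infinite. The same case of the definition then applies throughout a neighbourhood, so $M$ is continuous there. At a triple $(u,u,u)$, continuity holds because $M$ always returns one of its arguments.
\end{proof}

\end{document}
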